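# A complete cross-t-intersection theorem for integer sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borg determined the maximum product of the sizes of two cross-intersecting families of integer sequences. Under the same hypotheses on the alphabets, we determine the maximum for cross-$t$-intersecting families for every $t$. This proves a conjecture of Pach and Tardos in full. We also prove Borg's conjecture that stars are optimal for partial sequences whenever all alphabets have size at least $t+1$.

## 1. Introduction

For a finite nondecreasing sequence $\mathbf c$ of positive integers, let $S_{\mathbf c}^{(r)}$ be the set of integer sequences $\mathbf x$ of the same length with $0\le x_i\le c_i$ and exactly $r$ nonzero entries. Fix two such sequences $\mathbf c,\mathbf d$, of lengths at least $r,s$ respectively. Let $N$ be the smaller length, and let $1\le t\le\min\{r,s\}$.

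Families $A\subseteq S_{\mathbf c}^{(r)}$ and $B\subseteq S_{\mathbf d}^{(s)}$ are *cross-$t$-intersecting* if, for all $\mathbf x\in A$ and $\mathbf y\in B$, we have $x_i=y_i\ne0$ for at least $t$ indices $i$. Let $M$ be the maximum of $|A||B|$ over such pairs.

Let $S_{\mathbf c}^{(r)}(n,a)$ consist of the members of $S_{\mathbf c}^{(r)}$ with at least $a$ ones among their first $n$ entries. Call $(n,a,b)$ *admissible* if $t\le a,b\le n\le N$ and $a+b=n+t$. Then $S_{\mathbf c}^{(r)}(n,a)$ and $S_{\mathbf d}^{(s)}(n,b)$ are cross-$t$-intersecting. The triple $(t,t,t)$ gives a pair of *stars*.

### Previous results

For $t=1$, Borg [4] proved that stars are optimal if $c_1,d_1\ge3$, or if $\mathbf c=\mathbf d$ and $r=s=N$. He left open the general case with $\min\{c_1,d_1\}=2$. In [6] he proved that stars are optimal if $\min\{c_1,d_1\}$ is at least $t+3$ for $t\le3$, at least $t+2$ for $4\le t\le6$, and at least $t+1$ for $t\ge7$. He conjectured that $t+1$ always suffices, and showed that this would be sharp.

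Now let $\mathbf c=\mathbf d$, $r=s=N$ and $c_1\ge2$. A *ball* is the set of sequences that differ from a given sequence in at most a given number of positions of a given set $T$. Pach and Tardos [11, Conjecture 3] conjectured that some optimal pair consists of balls, and that every optimal pair does if $c_1\ge3$. Extending work of Moon [10], they proved this for $t=1$, for $c_1\ge t+2$, for $c_1=t+1\ge5$, and for $c_1\ge t/2+o(t)$.

For a constant alphabet size $c$, the case $c=2$ is due to Matsumoto and Tokushige [9], and Wu and Feng [13] completed the range $c\ge t+1$. Lee, Siggers and Tokushige [8] solved the corresponding biased-measure problem for biases up to $(j+1)/(t+2j+1)$, with $j$ fixed and $t$ large. The one-family problem for constant alphabets was solved in [2, 7].

If all alphabets have size one, the sequences are just $r$-sets. For $r=s$, stars are then optimal when $N\ge(t+1)(r-t+1)$. This is due to Zhang and Wu [14] for $t\ge3$ and to Tanaka and Tokushige [12] for $t=2$; see also [15].

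### New results

**Theorem 1.** *Suppose that one of the following holds:*

1. *$c_1\ge3$ and $d_1\ge3$;*
2. *$\mathbf c=\mathbf d$ and $r=s=N$;*
3. *$\mathbf c=\mathbf d=(1,\dots,1)$, $r=s$, $t\ge2$ and $N\ge3r-2t+1$.*

*Then*
$$M=\max_{(n,a,b)\ \mathrm{admissible}}\big|S_{\mathbf c}^{(r)}(n,a)\big|\,\big|S_{\mathbf d}^{(s)}(n,b)\big|.$$
*If both 1 and 2 hold, every optimal pair consists of balls. In particular, the Pach–Tardos conjecture is true.*

Hypotheses 1 and 2 are exactly those of [4], and they do not depend on $t$. Case 3 extends the known range for $r$-sets whenever $r>t\ge3$.

**Theorem 2.** *If $c_1,d_1\ge t+1$, then $M=|S_{\mathbf c}^{(r)}(t,t)|\,|S_{\mathbf d}^{(s)}(t,t)|$.*

This is Borg's conjecture. Its case $t=1$ gives the bound left open in [4].

We work with weighted sets. Write $[n]=\{1,\dots,n\}$, $X+i=X\cup\{i\}$ and $X-i=X\setminus\{i\}$. A *weight* is a function $g:2^{[N]}\to(0,\infty)$, and $g(\mathcal A)=\sum_{X\in\mathcal A}g(X)$. It is *ordered* if $g(X+i)\ge g(X+j)$ whenever $i<j$ and $i,j\notin X$. It is *regular* if, in addition, there are reals $2\le w_1\le\dots\le w_N$ such that
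$$g(X)\ge w_j\,g(X+j)\quad(j\notin X),\qquad w_j\,g(X+j)\ge2g(X+i)\quad(i<j;\ i,j\notin X).\tag{1}$$
For example, every product measure with biases $1/3\ge\pi_1\ge\dots\ge\pi_N>0$ is regular.

Given weights $g,h$, a cross-$t$-intersecting pair $\mathcal A,\mathcal B\subseteq2^{[N]}$ is *optimal* if it maximises $g(\mathcal A)h(\mathcal B)$. A *threshold pair on $T$* has the form
$$\{X:|X\cap T|\ge a\},\qquad\{Y:|Y\cap T|\ge b\},$$
where $(|T|,a,b)$ is admissible.

**Theorem 3.** *If $2\le t\le N$ and $g,h$ are regular, then every optimal pair is a threshold pair.*

The proof uses two exchanges. The first comes from the generating-set method of Ahlswede and Khachatrian [1]; product versions appear in [6, 13, 14]. The second adapts their pushing–pulling method [3]. The new step is Proposition 5, which shows that the sets moved by the second exchange improve a shadow bound for the sets moved by the first.

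## 2. The structure of optimal pairs

In this section $g,h$ are ordered weights.

Weights are positive, so an optimal pair is *saturated*: no set can be added to either family. In particular, both families are nonempty and closed upwards.

For $i<j$, the compression $\Delta_{ij}$ replaces each member $X$ with $j\in X$, $i\notin X$ by $X-j+i$, unless that set is already a member. It is standard that applying $\Delta_{ij}$ to both families preserves cross-$t$-intersection [6, Section 3]. It does not decrease ordered weights. So every optimal pair can be turned into an optimal pair that is *compressed*, meaning fixed by all $\Delta_{ij}$.

Take a compressed optimal pair, and let $n$ be least such that membership in both families depends only on $X\cap[n]$. Then $n\ge t$. Replace the families by their traces on $[n]$. Replace $g$ by its projection
$$X\mapsto\sum_{Z\subseteq[N]\setminus[n]}g(X\cup Z),$$
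and do the same for $h$. Projection preserves orderedness and (1). We obtain a compressed optimal pair $(\mathcal A,\mathcal B)$ on $[n]$ that depends on the element $n$. We call it a *reduced pair*, and fix it for the rest of this section.

**Lemma 4.** *Let $\mathcal C\subseteq\mathcal A$ and $\mathcal D\subseteq\mathcal B$ be nonempty. Let $\mathcal C'$ be disjoint from $\mathcal A$, and $\mathcal D'$ disjoint from $\mathcal B$. Suppose that $(\mathcal A\cup\mathcal C',\mathcal B\setminus\mathcal D)$ and $(\mathcal A\setminus\mathcal C,\mathcal B\cup\mathcal D')$ are cross-$t$-intersecting, and that $g(\mathcal C')\ge ug(\mathcal C)$ and $h(\mathcal D')\ge vh(\mathcal D)$ with $u,v>0$. Put $\alpha=g(\mathcal C)/g(\mathcal A)$ and $\beta=h(\mathcal D)/h(\mathcal B)$. Then*
$$v\beta(1-\alpha)\le\alpha,\qquad uv(1-\alpha)(1-\beta)\le1,\qquad 1-\alpha\le\frac{1+u}{u(1+v)},$$
*and the same holds with the two families interchanged.*

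*Proof.* Optimality gives $(1+u\alpha)(1-\beta)\le1$ and $(1-\alpha)(1+v\beta)\le1$. These say that $u\alpha(1-\beta)\le\beta$ and $v\beta(1-\alpha)\le\alpha$. Multiplying them gives the second claim. Substituting $\beta\ge u\alpha/(1+u\alpha)$ into $v\beta(1-\alpha)\le\alpha$ gives $uv(1-\alpha)\le1+u\alpha$, which is the third. ∎

### The first exchange

Suppose $A\in\mathcal A$, $B\in\mathcal B$ and $|(A-n)\cap B|<t$. Then $n\in A\cap B$, $|A\cap B|=t$, $A-n\notin\mathcal A$ and $B-n\notin\mathcal B$. Also $A\cup B=[n]$, because for $i\notin A\cup B$ the set $A-n+i\in\mathcal A$ would meet $B$ in only $t-1$ elements. Hence $|A|+|B|=n+t$.

Such a pair exists by saturation and the choice of $n$. Fix its sizes $a,b$, and put
$$K=n-a,\qquad L=n-b,\qquad\text{so that } K+L=n-t.$$
Define
$$\mathcal A^*=\{A\in\mathcal A:|A|=a,\ A-n\notin\mathcal A\},\qquad \varepsilon=1-\frac{g(\mathcal A^*)}{g(\mathcal A)}.$$
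Define $\mathcal B^*$ and $\varepsilon'$ in the same way from $\mathcal B,b,h$.

We may add all sets $A-n$ with $A\in\mathcal A^*$ to $\mathcal A$ if we delete $\mathcal B^*$ from $\mathcal B$, and vice versa. Suppose that $U,V>0$ satisfy $g(A-n)\ge Ug(A)$ on $\mathcal A^*$ and $h(B-n)\ge Vh(B)$ on $\mathcal B^*$. Then Lemma 4 gives
$$\varepsilon\le\frac{1+U}{U(1+V)},\qquad\varepsilon'\le\frac{1+V}{V(1+U)}.\tag{2}$$

Let $\mathcal A_0=\{F\in\mathcal A:n\notin F\}$. It is disjoint from $\mathcal A^*$, so $g(\mathcal A_0)\le\varepsilon g(\mathcal A)$. For $F\in\mathcal A_0$ put
$$I(F)=\{i\in F:F-i+n\in\mathcal A^*\}.$$
This set is empty unless $|F|=a$. For each $A\in\mathcal A^*$ and each of the $K$ elements $i\notin A$, we have $A-n+i\in\mathcal A_0$. Therefore
$$K\,g(\mathcal A^*)=\sum_{F\in\mathcal A_0}\ \sum_{i\in I(F)}g(F-i+n).\tag{3}$$

### The second exchange

Let $m\le n$ be largest such that both families are invariant under all permutations of $[m]$. If $m=n$, the pair is the threshold pair with parameters $(n,a,b)$. **For the rest of this section assume $m<n$**, and put $z=m+1$.

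Call $C\in\mathcal A$ *stuck* if $z\notin C$ and $C-i+z\notin\mathcal A$ for some $i\in C\cap[m]$. By symmetry this then holds for every $i\in C\cap[m]$. Define stuck members of $\mathcal B$ in the same way. The families are compressed and $m$ is maximal, so a stuck set exists.

Suppose $C\in\mathcal A$ is stuck, $i\in C\cap[m]$, $D\in\mathcal B$ and $|(C-i+z)\cap D|<t$. Then $|C\cap D|=t$, $i\in D$ and $z\notin D$. Moreover:

- $D$ is stuck, since $D-i+z$ meets $C$ in $t-1$ elements.
- No $j\in[m]$ lies outside $C\cup D$, since $C-i+j\in\mathcal A$ would meet $D$ in $t-1$ elements.
- No $j>z$ lies in $C\cap D$, since $C-j+z\in\mathcal A$ would meet $D$ in $t-1$ elements.

Hence $|C\cap[m]|+|D\cap[m]|=m+t$. The same holds with the families interchanged, and by saturation such a pair $C,D$ exists. Fix its values $p=|C\cap[m]|$ and $q=|D\cap[m]|$, and put
$$\kappa=m-p+1=q-t+1,\qquad\lambda=m-q+1=p-t+1.$$

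Let $\mathcal C$ consist of the stuck $C\in\mathcal A$ with $|C\cap[m]|=p$, and let
$$\mathcal C'=\{C-i+z:C\in\mathcal C,\ i\in C\cap[m]\}.$$
Define $\mathcal D,\mathcal D'$ similarly from $\mathcal B$ and $q$. By the above, Lemma 4 applies to these families. From now on, $\alpha=g(\mathcal C)/g(\mathcal A)$ and $\beta=h(\mathcal D)/h(\mathcal B)$.

Each member of $\mathcal C'$ arises from at most $\kappa$ pairs $(C,i)$, so
$$\kappa\,g(\mathcal C')\ge\sum_{C\in\mathcal C}\ \sum_{i\in C\cap[m]}g(C-i+z).\tag{4}$$
The analogous bound holds for $\lambda h(\mathcal D')$.

### Linking the exchanges

**Proposition 5.** *If $m<n$, the following hold.*

*(a) $1\le\kappa\le K$ and $1\le\lambda\le L$. Consequently $p<a$, $q<b$ and $z<n$.*

*(b) $[a-1]\in\mathcal A$ or $[b-1]\in\mathcal B$.*

*(c) There is an injection $\varphi:\mathcal C\to\mathcal A_0$ such that $g(\varphi(C))\ge g(C)$, and the sets $I(\varphi(C))$ and $C\cap[m]$ are disjoint and have at most $a$ elements in total.*

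*(d) $K+p\alpha\le n\varepsilon$ and $L+q\beta\le n\varepsilon'$, and at least one of these inequalities is strict.*

*Proof.* (a) We have $\kappa\ge1$ since $p\le m$. If $\kappa>K$, a member of $\mathcal C$ omits $z$ and at least $K$ elements of $[m]$. Symmetry and upward closure give $[n]\setminus([K]+z)\in\mathcal A$. Since $\mathcal A$ is compressed, it then contains every set whose complement consists of $n$ and $K$ other elements. This includes $A-n$ for $A\in\mathcal A^*$, a contradiction. The bounds on $\lambda$ are symmetric. The consequences follow from $L=a-t$, $K=b-t$ and $m-t+2=\kappa+\lambda\le n-t$.

(b) Otherwise, by compression and upward closure, all members of $\mathcal A$ have size at least $a$ and all members of $\mathcal B$ have size at least $b$. Saturation then makes the pair a threshold pair on $[n]$, contrary to $m<n$.

(c) Put $\varphi(C)=C$ if $n\notin C$, and $\varphi(C)=C-n+z$ otherwise. The image lies in $\mathcal A_0$ and has weight at least $g(C)$. The two cases are distinguished by whether $z\in\varphi(C)$, so $\varphi$ is injective.

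Let $i\in C\cap[m]$. The set $C-i+z$ is not in $\mathcal A$. It either equals $\varphi(C)-i+n$ or is obtained from that set by replacing $n$ with $z$. So $\varphi(C)-i+n\notin\mathcal A$, and $i\notin I(\varphi(C))$.

Both sets in the statement lie in $\varphi(C)$. Either $|\varphi(C)|=a$, or $I(\varphi(C))$ is empty and the total is $p<a$.

(d) By (3), orderedness and (c),
$$K\,g(\mathcal A^*)\le\sum_{F\in\mathcal A_0}|I(F)|\,g(F)\le a\,g(\mathcal A_0)-p\,g(\mathcal C).$$
Thus $K(1-\varepsilon)\le a\varepsilon-p\alpha$, which is the first inequality. If $[a-1]\in\mathcal A$ it is strict, because $I([a-1])$ is empty while we bounded its size by $a$ or $a-p>0$. The second inequality is symmetric, and (b) completes the proof. ∎

## 3. Proof of Theorem 3

### Reduced pairs

Suppose that a reduced pair has $m<n$. Let $W,W'\ge2$ be the constants $w_n$ for $g,h$ respectively, and put
$$\eta=\frac{1+W}{W(1+W')},\qquad\eta'=\frac{1+W'}{W'(1+W)}.$$
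Then $\eta,\eta'\le\frac12$ and $\eta\eta'=1/(WW')$. Write $\xi=p\alpha$, $\zeta=q\beta$, $x=K+\xi$ and $y=L+\zeta$. By (2) and Proposition 5(d),
$$K<x\le n\eta\le\frac n2,\qquad L<y\le n\eta'\le\frac n2,\qquad xy<\frac{n^2}{WW'}.\tag{5}$$

By (1) and (4), Lemma 4 applies to the second exchange with $u=2p/(W\kappa)$ and $v=2q/(W'\lambda)$. It gives
$$\frac{p-\xi}{\lambda}\cdot\frac{q-\zeta}{\kappa}\le\frac{WW'}4,\qquad \zeta\,\frac{p-\xi}{\lambda}\le\frac{W'}2\,\xi.\tag{6}$$
If $\xi\le t-1$, then $\lambda\le L$ gives
$$\frac{p-\xi}\lambda=1+\frac{t-1-\xi}\lambda\ge1+\frac{t-1-\xi}L=\frac{n-1-x}L.$$
The same argument applies to $\zeta$. So whenever $\xi,\zeta\le t-1$,
$$\frac{(n-1-x)(n-1-y)}{KL}\le\frac{WW'}4.\tag{7}$$

**Case 1: $K,L\le n/2-1$.** Here $\xi\le n/2-K=L+t-n/2\le t-1$, and likewise $\zeta\le t-1$. So (7) holds.

The concave function $x\mapsto x(n-1-x)$ is at least $Kn/2$ at both ends of $[K,n/2]$, and hence throughout that interval. Similarly $y(n-1-y)\ge Ln/2$. The left side of (7) is therefore at least $n^2/(4xy)$. By (5) this exceeds $WW'/4$, a contradiction.

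**Case 2: one of $K,L$, say $K$, exceeds $n/2-1$.** By (5), $n=2K+1$ and $\xi\le\frac12$. Also $1\le L=K+1-t\le K-1$, so $K\ge2$. From
$$\frac25\le\frac Kn<\eta\le\frac3{2(1+W')}$$
we get $W'<3$. Since $p-\xi\ge\lambda$, the second inequality of (6) gives $\zeta\le\frac32\xi<1$. So (7) holds, with $n-1-x=K-\xi$ and $n-1-y\ge K+1-\frac32\xi$.

Next,
$$1+\frac2{WW'}-3\eta=\frac{(W'-2)(WW'-1)}{WW'(1+W')}\ge0.$$
Together with $\eta\ge x/n$, this gives
$$\frac4{WW'}\ge2(3\eta-1)\ge\frac{K-1+3\xi}{K+\frac12}.$$
Substituting into (7) and using $L\le K-1$, we obtain
$$(K-\xi)\big(K+1-\tfrac32\xi\big)(K-1+3\xi)\le K(K-1)\big(K+\tfrac12\big).$$
The left side is positive and log-concave for $\xi\in[0,\frac12]$, so its minimum is at an endpoint. The endpoint values are $K(K+1)(K-1)$ and $(K-\frac12)(K+\frac14)(K+\frac12)$. Both exceed the right side, a contradiction.

Hence every compressed optimal pair is a threshold pair on some $[n]$.

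### Undoing compressions

Suppose $(\mathcal A,\mathcal B)$ is cross-$t$-intersecting and $(\Delta_{ij}\mathcal A,\Delta_{ij}\mathcal B)$ is a threshold pair on $T$ with thresholds $a,b$. It remains to show that $(\mathcal A,\mathcal B)$ is a threshold pair.

The compression affects only sets containing exactly one of $i,j$. For each $X$ avoiding $i$ and $j$, it preserves the number of members among $X+i$ and $X+j$. If $T$ contains both or neither of $i,j$, this number is always $0$ or $2$, so nothing was changed.

Otherwise let $T_0=T\setminus\{i,j\}$. For $\mathcal A$, the number is $1$ exactly when $|X\cap T_0|=a-1$. Colour such an $X$ by the element $k\in\{i,j\}$ with $X+k\in\mathcal A$. Using $\mathcal B$, colour in the same way the sets $Y$ avoiding $i,j$ with $|Y\cap T_0|=b-1$. Form a bipartite graph by joining $X$ to $Y$ when $|X\cap Y|=t-1$. Adjacent sets must have the same colour.

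For $X,Y\subseteq T_0$, adjacency means that their complements in $T_0$ are disjoint. These complements have sizes $b-t$ and $a-t$, whose sum is less than $|T_0|$ because $t\ge2$. So, among subsets of $T_0$, every vertex has a neighbour, and two vertices on one side that differ by a single swap have a common neighbour. This part of the graph is therefore connected. Every other $X$ is adjacent to the neighbours of $X\cap T_0$ in this part, and likewise for $Y$.

Thus all colours agree, and $(\mathcal A,\mathcal B)$ is a threshold pair on $T_0+i$ or $T_0+j$. ∎

## 4. Proof of Theorem 1

### Reduction to weighted sets

We use the standard reduction, as in [4, 6]. Identify $\mathbf x$ with the set $\{(i,x_i):x_i\ne0\}$. Apply to $A$ and $B$ the compressions replacing $(i,k)$ by $(i,1)$, for $k\ge2$, until both families are stable. This preserves their sizes and cross-$t$-intersection.

Given $\mathbf x\in A$ and $\mathbf y\in B$, change $x_i$ to $1$ wherever $x_i=y_i\ge2$. The new sequence lies in $A$ and meets $\mathbf y$ only in the common ones of $\mathbf x$ and $\mathbf y$. So there are at least $t$ common ones.

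For $X\subseteq[N]$, let $g(X)$ count the $\mathbf x\in S_{\mathbf c}^{(r)}$ with $\{i\le N:x_i=1\}=X$. Define $h$ likewise from $S_{\mathbf d}^{(s)}$. It follows that $M$ is the maximum of $g(\mathcal A)h(\mathcal B)$ over cross-$t$-intersecting $\mathcal A,\mathcal B\subseteq2^{[N]}$.

Put $w_j=c_j-1$. Replacing a one in position $j$ by another positive value shows that $g(X)\ge w_jg(X+j)$ for $j\notin X$. For $i<j$ outside $X$, we have
$$g(X+i)=P+w_jQ,\qquad g(X+j)=P+w_iQ.$$
Here $P$ and $Q$ count the fillings of the other positions that are consistent with $X$ and have $r-1$ and $r-2$ nonzero entries, respectively. Hence
$$g(X+i)\ge g(X+j),\qquad w_jg(X+j)\ge w_ig(X+i).$$

### Case 1 and uniqueness

The case $t=1$, including uniqueness, is [4]. Let $t\ge2$.

For $\delta>0$, the function $g(X)+\delta\prod_{i\in[N]\setminus X}w_i$ is a regular weight. Perturb $h$ in the same way. By Section 3, the perturbed maximum is attained by an admissible triple. Letting $\delta\to0$ proves the formula for $M$.

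Now suppose that hypotheses 1 and 2 both hold. Pach and Tardos [11, Lemma 10] proved that if some optimal pair does not consist of balls, then there is such a pair that is *monotone*. This means that membership in each family is an increasing function of the set of positions of the ones. A monotone optimal pair corresponds to an optimal pair for the regular weight $\prod_{i\notin X}w_i$. By Theorem 3 it consists of balls. So every optimal pair consists of balls.

### Case 2

Each position with $c_i=1$ gives an automatic agreement. If there are at least $t$ of them, the result is trivial. Otherwise we delete them and lower $t$ accordingly. We may thus assume $c_1\ge2$, and by [4] also $t\ge2$.

Take a reduced pair. Up to a constant factor, both projected weights are
$$g(X)=\prod_{i\in[n]\setminus X}w_i,$$
where $1\le w_1\le\dots\le w_n=:W$ are integers.

If $W=1$, this is counting measure. Matsumoto and Tokushige [9] proved that the maximum product of sizes of cross-$t$-intersecting subfamilies of $2^{[n]}$ is attained by a threshold pair. Its parameters are $(n,k,k)$ if $n+t=2k$, and $(n-1,k-1,k-1)$ or $(n,k-1,k)$ if $n+t=2k-1$. This settles $W=1$.

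Let $W\ge2$, and suppose for a contradiction that $m<n$. Write $w(I)=\sum_{i\in I}w_i$, and put
$$\Sigma=w([m]),\qquad\Gamma=w([n-1]),\qquad\Lambda=\Sigma-(\kappa-1)W.$$

By (2), $\varepsilon\le1/W$. For $F\in\mathcal A_0$, both $F$ and $F+n$ lie in $\mathcal A\setminus\mathcal A^*$. Hence
$$g(\mathcal A^*)\ge\frac{W-1}W\,g(\mathcal A),\qquad g(\mathcal A_0)\le\frac{g(\mathcal A)}{W+1}.\tag{8}$$

Every $C\in\mathcal C$ has $w(C\cap[m])\ge\Lambda$. Put $u=g(\mathcal C')/g(\mathcal C)$ and $v=g(\mathcal D')/g(\mathcal D)$. By (4),
$$1+u\ge\frac{\Sigma+W}{\kappa W},\qquad1+v\ge\frac{\Sigma+W}{\lambda W}.$$
The last inequality of Lemma 4 reads $(1-\alpha)\big(1-\frac1{1+u}\big)\le\frac1{1+v}$. It therefore gives $(1-\alpha)\Lambda\le\lambda W$. Since $\Gamma\le\Sigma+(n-1-m)W$, we get
$$\alpha\Lambda\ge\Sigma-(m-t+1)W\ge\Gamma-(K+L)W.$$
Thus $\alpha\max\{\Lambda,0\}\ge E$, where $E=\max\{\Gamma-(K+L)W,\,0\}$.

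A subset $I$ of $[n-1]$ with at most $a$ elements has $w(I)\le\Gamma-K+1$. So (3) and Proposition 5(c) give
$$KW\,g(\mathcal A^*)=\sum_{F\in\mathcal A_0}w(I(F))\,g(F)\le(\Gamma-K+1)\,g(\mathcal A_0)-E\,g(\mathcal A).\tag{9}$$
By (8), it follows that $K(W^2-1)+(W+1)E\le\Gamma-K+1$. Using $\Gamma\le(K+L)W+E$, we obtain
$$W(KW-K-L+E)\le1.$$
We may assume $K\ge L$. The bracket is then a nonnegative integer, so it is zero. Therefore
$$W=2,\qquad K=L,\qquad\Gamma\le4K.$$

These conclusions are symmetric in the two families. By Proposition 5(b) we may now assume $[a-1]\in\mathcal A$. Put
$$f_j=\tfrac12\,g\big(\{F\in\mathcal A_0:|F|=n-1-j\}\big).$$
Then $f_{-1}=0$, $f_0=1$, $f_1\le\Gamma$, and $f_j\ge1$ for $0\le j\le K$.

By (8), $g(\mathcal A^*)\ge3\sum_jf_j$. Only sets of size $a$ contribute to the sum in (9), so $Kg(\mathcal A^*)\le(3K+1)f_{K-1}$. Hence
$$3K(f_{K-2}+f_K)\le f_{K-1}.\tag{10}$$
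For $K=1$ this gives $3\le1$, and for $K=2$ it gives $12\le8$.

Let $K\ge3$. Each $F\in\mathcal A_0$ of size $a$ has $K-1$ extensions $F+i\in\mathcal A_0$, and $g(F)=w_ig(F+i)$. Counting these gives
$$(K-1)f_{K-1}\le(\Gamma-K+2)f_{K-2}\le(3K+2)f_{K-2}.$$
With (10), this gives $3K(K-1)\le3K+2$, which is false. So $m=n$, and case 2 follows.

### Case 3

Here the families consist of $r$-subsets of $[N]$. After compression, any two members of opposite families share at least $t$ elements of $[n_0]$, where $n_0=2r-t$ [6, Section 3]. So $M$ is the maximum product for the function $\binom{N-n_0}{r-|X|}$ on $2^{[n_0]}$.

Add $\delta^{|X|+1}$ to this function, where $0<\delta\le1/(2N)$. It suffices to show that a reduced pair has $m=n$ when $\delta$ is small. After projection, a $j$-set has weight
$$g_j=\binom{N-n}{r-j}+\delta^{j+1}(1+\delta)^{n_0-n}.$$
For $j>r$ we have $g_{j-1}/g_j\ge2N$. For $t\le j\le r$, since $N-n\ge r-t+1$, we have
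$$\frac{g_{j-1}}{g_j}\ge U_j:=\frac{N-n-r+j}{r-j+1}\ge\frac1N.$$

If $a>r$, then (2) with $U=2N$ and $V=1/N$ gives $g(\mathcal A)\le(2N+2)g(\mathcal A^*)=O(\delta)$. For small $\delta$ this contradicts $g(\mathcal A)g(\mathcal B)\ge1$. So $a\le r$, and likewise $b\le r$.

Suppose $m<n$. By (4), Lemma 4 applies with $u=p/\kappa$ and $v=q/\lambda$. It gives $1-\alpha\le\lambda/p$, that is, $p\alpha\ge t-1$. Similarly $q\beta\ge t-1$. By Proposition 5(d),
$$n(\varepsilon+\varepsilon')>K+L+2(t-1)\ge n.\tag{11}$$

Put $\theta=1/(1+U_a)$, $\theta'=1/(1+U_b)$ and $\sigma=\theta+\theta'$. Proposition 5(a) gives $n\ge t+2$. Together with $N\ge3r-2t+1$, this yields
$$\sigma=\frac{2r+2-n-t}{N-n+1}\le\frac23.$$
Now (2) gives
$$\varepsilon+\varepsilon'\le\frac{\theta'}{1-\theta}+\frac\theta{1-\theta'}=2-(1-\sigma)\Big(\frac1{1-\theta}+\frac1{1-\theta'}\Big)\le2-\frac{4(1-\sigma)}{2-\sigma}\le1.$$
This contradicts (11). ∎

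## 5. Proof of Theorem 2

Let $g,h$ be the counting functions from the start of Section 4, and let $\mathcal S=\{X:[t]\subseteq X\}$.

**The case $t=1$.** Borg [5] proved the following. If $\mathcal G,\mathcal H\subseteq2^{[N]}$ are compressed and closed downwards, and $\mathcal A\subseteq\mathcal G$, $\mathcal B\subseteq\mathcal H$ are cross-intersecting, then $|\mathcal A||\mathcal B|\le|\mathcal S\cap\mathcal G||\mathcal S\cap\mathcal H|$.

Since $c_1,d_1\ge2$, the inequalities of Section 4 show that $\mathcal G_k=\{X:g(X)\ge k\}$ and $\mathcal H_l=\{X:h(X)\ge l\}$ are compressed and closed downwards. Hence every cross-intersecting pair satisfies
$$g(\mathcal A)h(\mathcal B)=\sum_{k,l\ge1}|\mathcal A\cap\mathcal G_k||\mathcal B\cap\mathcal H_l|\le\sum_{k,l\ge1}|\mathcal S\cap\mathcal G_k||\mathcal S\cap\mathcal H_l|=g(\mathcal S)h(\mathcal S).$$

**The case $t\ge2$.** Perturbing as in case 1 of Theorem 1, we may assume that $g,h$ are regular with all constants $w_j\ge t$. Choose an optimal threshold pair $(n,a,b)$ with $n$ least, and project to $[n]$. Suppose $n>t$. We may assume $K\ge L$, so $K\ge1$.

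By (3), $Kg(\mathcal A^*)\le ag(\mathcal A_0)$. Also $g(\mathcal A_0)<\varepsilon g(\mathcal A)$, because $[n]$ lies in neither $\mathcal A_0$ nor $\mathcal A^*$. So $K<n\varepsilon$. By (2) with $U=V=t$, we have $\varepsilon\le1/t$. Hence
$$(t-1)K<L+t.\tag{12}$$

Suppose $L\ge1$, and pass to the triple $(n-2,a-1,b-1)$. The family $\mathcal A$ loses the sets $Z\cup\{n-1,n\}$ with $Z\subseteq[n-2]$ and $|Z|=a-2$. It gains the $(a-1)$-subsets of $[n-2]$. For each of the $K$ elements $i\in[n-2]\setminus Z$, we have
$$g(Z+i)\ge t\,g(Z\cup\{n-1,n\}).$$
Each gained set arises $a-1=L+t-1$ times. So the ratio of gain to loss is at least $tK/(L+t-1)\ge1$.

For $\mathcal B$ the ratio is at least $tL/(K+t-1)$. By minimality of $n$, this must be less than $1$. Thus $K\ge t(L-1)+2\ge2L$, and (12) forces $t=2$, $L=1$, $K=2$.

If instead $L=0$, then (12) forces $K=1$.

Two cases remain. Let $g_j$ be the average weight of a $j$-subset of $[n]$, so that $g_j\ge tg_{j+1}$. By orderedness, the total weight of the $j$-sets containing a given $t$-set is largest when that set is $[t]$. So the $j$-sets in $\mathcal S$ have average weight at least $g_j$. The same holds for $h$.

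- If $(K,L)=(1,0)$, then
$$g(\mathcal A)=(t+1)g_t+g_{t+1}\le(t+1)g(\mathcal S),\qquad h(\mathcal B)=h_{t+1}\le\frac{h(\mathcal S)}{t+1}.$$

- If $t=2$ and $(K,L)=(2,1)$, then
$$g(\mathcal A)=10g_3+5g_4+g_5\le2(g_2+3g_3+3g_4+g_5)\le2g(\mathcal S),$$
$$h(\mathcal B)=5h_4+h_5\le6h_4\le\tfrac12(h_2+3h_3+3h_4)\le\tfrac12h(\mathcal S).$$

In both cases $(\mathcal S,\mathcal S)$ is optimal, contradicting the minimality of $n>t$. So $n=t$, and stars are optimal. ∎
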